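# Sharp and derivative-free curvature bounds for Dirac eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich and Kirchberg bounded the Dirac eigenvalues of a closed spin manifold from below in terms of the Ricci and Weyl tensors. Their estimates either assume that a curvature tensor is divergence-free or involve derivatives of the curvature. We prove an estimate that does neither. We also strictly improve Kirchberg's Ricci and Weyl estimates, answer his question about equality, and prove a pointwise criterion that implies all of these bounds. The new estimates are attained on all products of two round spheres, on $S^{n-1}\times S^1$, and on Berger 3-spheres up to the first harmonic spinor. A conformal version improves Hijazi's inequality.

## 1. Notation and known results

Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $n\ge3$, with spinor bundle $\Sigma$ and Dirac operator $D$. Let $S$ be the scalar curvature, $E=\mathrm{Ric}-\frac Sn g$, and $W$ the Weyl tensor. Subscripts $0$ and $1$ on a function denote its minimum and maximum. For $\lambda\in\mathbb R$ put
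$$\sigma=S_1-S_0,\qquad q=\tfrac{n-1}{n}\lambda^2-\tfrac14S_0,\qquad q'=q+\tfrac1n\lambda^2 .$$
Friedrich's inequality [F] says that $q\ge0$ for every eigenvalue $\lambda$ of $D$. Hijazi [H] showed that $S_0$ can be replaced by the first eigenvalue of the conformal Laplacian.

We use a local orthonormal frame $(e_i)$ and sum over repeated indices. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product. Put
$$C_{ij}=\tfrac14e_l\cdot R(e_i,e_j)e_l,\qquad B_{ij}=\tfrac14e_l\cdot W(e_i,e_j)e_l,\qquad H=-B_{ij}B_{ij}\ge0,$$
and $\delta C_j=\nabla_iC_{ji}$, $\delta B_j=\nabla_iB_{ji}$. Let
$$\mathcal T=\{\Phi=(\Phi_j)\in T^*M\otimes\Sigma:\ e_j\Phi_j=0\},$$
with orthogonal projection $\pi$, and define $X:\Sigma\to\mathcal T$ by $X\psi=\pi(\delta C_j\psi)_j$.

Kirchberg's invariants are the following.

- $\nu(x)$ is the least eigenvalue of $H_x$.
- $\mu$ and $\zeta$ are the maxima of $\|B_{12}\|$ and $\|C_{12}\|$ over all orthonormal frames.
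- $\vartheta=\max\|X\|^2$ and $\eta=\max\|\delta B\|^2$, where $\delta B$ is viewed as a map $\Sigma\to T^*M\otimes\Sigma$.
- $\kappa_0$ and $\kappa_1$ are the least and greatest Ricci eigenvalues on $M$. We abbreviate $\ell=S_1/n-\kappa_0$ and $R_*=\frac14\big(|\mathrm{Ric}|_0^2-\max(\kappa_0S)\big)$.

The known estimates have the form "$q-t\alpha+t^2\beta\ge0$ for all $t\ge0$", which is equivalent to $\alpha\le2\sqrt{q\beta}$. Written this way, [FK1, §3] and [K2, Theorems 3.1, 4.1, 4.2] read, respectively,
$$\tfrac14|E|_0^2\le \ell q'+|\lambda|\,|E|_0\sqrt q\qquad\text{if }\delta R=0,\tag{1}$$
$$R_*\le \ell\lambda^2+\tfrac\sigma4q'+\sqrt{2q\,(\vartheta+\lambda^2|E|_1^2)},\tag{2}$$
$$\tfrac12\nu_0\le(n-1)\mu\sqrt{qq'}\qquad\text{if }\delta W=0,\tag{3}$$
$$\tfrac12\nu_0\le\sqrt{2q\,\big(\eta+(n-1)^2\mu^2q'\big)}.\tag{4}$$
There is also a variant of (2) in [K1, Theorem 4.1], and there are two estimates using the full curvature tensor in [K2, Theorems 5.1, 5.2]. The results of [K2] supersede those of [FK2].

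To my knowledge these are the best general bounds of this kind. Other refinements need extra input: special holonomy, the spectrum of an auxiliary Dirac-type operator [FKi, Ki], or criticality of the metric [Ed]. I make no comparison with those.

## 2. New results

Put
$$b=\frac{(n-2)^2}{4n(n-1)},\qquad c=\frac{n-3}{n-2}.$$
Define self-adjoint endomorphisms of $\mathcal T$ by
$$\mathcal E\Phi=\pi(E_{ij}\Phi_j)_i,\qquad \mathcal W\Phi=(B_{ij}\Phi_j)_i .$$
Write $[\mathcal A]$ for the least nonnegative constant with $\mathcal A\le[\mathcal A]$ on $M$, and set
$$k=[-\mathcal E],\qquad w=[\mathcal W],\qquad w_\pm=[\pm(\mathcal W+c\,\mathcal E)].$$

**Theorem A.** *We have $k\le\ell$ and $w\le\sqrt{n(n-2)}\,\mu$. Every eigenvalue $\lambda$ of $D$ satisfies*
$$\tfrac14|E|_0^2\le(k+b\sigma)q+\sqrt q\,\Big(\sqrt\vartheta+\tfrac{n-2}{n}|\lambda|\,|E|_0\Big),\tag{5}$$
$$R_*\le\tfrac{n-1}{n}\ell\lambda^2+\tfrac\sigma4q+\sqrt q\,\Big(\sqrt\vartheta+\tfrac{n-2}{n}|\lambda|\,|E|_1\Big),\tag{6}$$
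$$\tfrac12\nu_0\le wq+\sqrt{\eta q}.\tag{7}$$
*In particular, if $\delta W=0$ and $\nu_0>0$, then*
$$\lambda^2\ge\frac n{4(n-1)}\Big(S_0+\frac{2\nu_0}{w}\Big).$$

The right sides of (1)–(7) are continuous and nondecreasing in $\lambda^2$ for $\lambda^2\ge\Lambda_F:=\max\big(0,\frac{nS_0}{4(n-1)}\big)$. So each inequality is a lower bound for $\lambda^2$.

**Corollary.**

1. *Whenever one of (1)–(4) gives a bound greater than $\Lambda_F$, Theorem A gives a strictly greater bound.*
2. *Let $\mu>0$. An eigenvalue gives equality in (3) or (4) if and only if it gives equality in Friedrich's inequality. In particular, equality never holds if $\nu_0>0$.*

Part 2 answers the question in [K2, Remark 4.2(ii)].

The next estimate contains no derivative of the curvature and assumes no divergence condition. Put
$$\Omega=H-\frac{n-3}{2(n-2)}|E|^2\in\operatorname{End}\Sigma .$$

**Theorem B.** *Let $n\ge4$. Suppose that $\pm\Omega\ge\omega>0$ on $M$, for one choice of sign and a constant $\omega$. Then every eigenvalue of $D$ satisfies*
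$$\tfrac12\omega\le(w_\pm+bc\,\sigma)\,q+\tfrac{n-3}{n}|\lambda|\,|E|_1\sqrt q.\tag{8}$$
*In particular, $\ker D=0$ if $S_0\le0$ and $2\omega>(w_\pm+bc\,\sigma)|S_0|$.*

The scalar part of $8\Omega$ is $|W|^2-\frac{4(n-3)}{n-2}|E|^2$. Up to a multiple of $S^2$, this is the Gauss–Bonnet curvature $|R|^2-4|\mathrm{Ric}|^2+S^2$.

For the pointwise criterion, put $A=\mathrm{Ric}-\frac S{2(n-1)}g$ and let
$$Y_j=\tfrac14(\nabla_iA_{lj}-\nabla_lA_{ij})e_ie_l$$
be the Clifford action of the Cotton tensor. Define maps $\Sigma\to\mathcal T$ by
$$\hat E\psi=(E(e_j)\psi)_j,\qquad Y\psi=(Y_j\psi)_j,\qquad \hat S\psi=\pi((\nabla_jS)\psi)_j .$$
For $a,r,s,t\in\mathbb R$ put
$$K=a+rS+s\mathcal E-t\mathcal W,\qquad J_\lambda=\tfrac{n-2}{n}s\lambda\hat E-(s+ct)Y+(r+bs)\hat S,$$
and, when $K>0$,
$$Z_\lambda=(a+rS)\Big(S-\tfrac{4(n-1)}{n}\lambda^2\Big)+s|E|^2+2tH-J_\lambda^*K^{-1}J_\lambda .$$
Call $\lambda\in\mathbb R$ *excluded* if some $(a,r,s,t)$ makes $K$ and $Z_\lambda$ positive definite at every point. Put
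$$\Lambda(g)=\inf\{\lambda^2:\lambda\text{ is not excluded}\}.$$

**Theorem C.** *No eigenvalue of $D$ is excluded, so $D^2\ge\Lambda(g)$. Every non-excluded $\lambda$ satisfies $q\ge0$ and, under their respective hypotheses, (1)–(8) and the estimates of [K1, Theorem 4.1] and [K2, Theorems 5.1, 5.2].*

Next let $y$ be the first eigenvalue of $\frac{4(n-1)}{n-2}\Delta+S$. Write its positive eigenfunction as $e^{(n-2)u/2}$ with $\min u=0$, and put
$$\bar g=e^{2u}g,\qquad \bar q=\tfrac{n-1}n\lambda^2-\tfrac14y .$$
Hijazi's inequality is $\bar q\ge0$.

**Theorem D.** *For every eigenvalue $\lambda$ of $D_g$, the estimates (5), (7) and (8) hold with $\bar q$ in place of $q$, all curvature quantities being those of $\bar g$.*

*Moreover, let $F$ be the function $|E|^2$ or $\nu$ of $\bar g$, and suppose $F\not\equiv0$. Let $\operatorname{av}F$ be its mean with respect to $\bar g$, and let $\gamma$ be the first positive Laplace eigenvalue of $\bar g$. Then either $\bar q\ge\gamma\operatorname{av}F/(8F_1)$, or this version of (5), respectively (7), holds with $F_0$ replaced by $\frac14\operatorname{av}F$.*

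Thus $\bar q$ has an explicit positive lower bound, unless $\bar g$ is Einstein and $H$ is singular at every point.

**Theorem E (sharpness).** *Let $\lambda_1^2$ be the first eigenvalue of $D^2$.*

1. *On every product of two round spheres of dimensions at least $2$, with arbitrary radii, (7) is an equality for $\lambda_1$. If the product is Einstein, so is (8) with the sign $+$.*
2. *On $S^{n-1}\times S^1$ with the periodic spin structure, (5) is an equality for $\lambda_1$. If $n\ge4$, so is (8) with the sign $-$.*
3. *Let $g_\varepsilon$ be the metric on the unit $S^3$ with Hopf fibres rescaled to length $2\pi\varepsilon$. For $0<\varepsilon\le4$ we have $\Lambda(g_\varepsilon)=\lambda_1^2=(2-\varepsilon/2)^2$.*
4. *Let $n\ge4$ and let $(\alpha,\beta)\in\mathbb R^2$ not be a multiple of $(1,-c/2)$. There is a sequence of metrics on $T^n$, each admitting a harmonic spinor, with uniformly bounded curvature and $S\to0$, along which $\alpha H+\beta|E|^2$ converges uniformly to a nonzero scalar.*

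By part 4, no linear combination of $H$ and $|E|^2$ other than a multiple of $\Omega$ admits an estimate like (8). In part 3 the curvature is not harmonic for $\varepsilon\ne1$, and $S<0$ for $\varepsilon>2$. The spectrum of $g_\varepsilon$, including the harmonic spinor at $\varepsilon=4$, is due to Hitchin [Hi]. The new point is that a general curvature estimate attains $\lambda_1^2$ on this whole range.

## 3. Four integral identities

The endomorphisms $e_i$, $B_{ij}$, $C_{ij}$ and $Y_j$ are skew-adjoint. The first Bianchi identity and the definition of $W$ give
$$e_iC_{ij}=\tfrac12\mathrm{Ric}(e_j),\qquad C_{ij}e_j=\tfrac12\mathrm{Ric}(e_i),\qquad e_iB_{ij}=0=B_{ij}e_j,\tag{9}$$
$$C_{ij}=B_{ij}-\tfrac1{2(n-2)}\big(e_iA(e_j)-e_jA(e_i)\big).\tag{10}$$
The second Bianchi identity gives
$$\delta C_j=\tfrac14(\nabla_i\mathrm{Ric}_{lj}-\nabla_l\mathrm{Ric}_{ij})e_ie_l=Y_j-\tfrac1{4(n-1)}(e_j\cdot dS+\nabla_jS).$$
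By (9), $e_j\delta C_j=\frac14dS$, so $e_jY_j=0$. Projecting the last display to $\mathcal T$, and taking the divergence of (10), we obtain
$$X=Y-\tfrac1{4(n-1)}\hat S,\qquad \delta B=cY.\tag{11}$$
(The factor $c$ is missing from the corresponding formula in [K2, §2]. This does not affect (2)–(4).) Since $\langle Y\psi,\hat S\psi\rangle=(\nabla_jS)\langle Y_j\psi,\psi\rangle=0$, we have $\|Y\|^2\le\vartheta$.

Put $N_j=e_i\cdot(\nabla_iE)(e_j)$. Then $N_j=2\delta C_j-\frac12\nabla_jS-\frac1n dS\cdot e_j$, and therefore
$$\pi(N_j\psi)_j=2(Y-b\hat S)\psi,\qquad e_jN_j=-2\operatorname{div}E.\tag{12}$$

With $\rho=\frac{n-1}n\lambda^2-\frac S4$, define four quadratic forms in $(\psi,\Phi)\in\Sigma\oplus\mathcal T$:
$$\begin{aligned}
Q_0&=|\Phi|^2-\rho|\psi|^2,\\
Q_1&=SQ_0+\langle\Phi,\hat S\psi\rangle,\\
Q_2&=\langle\mathcal E\Phi,\Phi\rangle+\big\langle\Phi,(\tfrac{n-2}n\lambda\hat E-Y+b\hat S)\psi\big\rangle+\tfrac14|E|^2|\psi|^2,\\
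Q_3&=-\langle\mathcal W\Phi,\Phi\rangle-c\langle\Phi,Y\psi\rangle+\tfrac12\langle H\psi,\psi\rangle .
\end{aligned}$$

**Lemma 1.** *Let $D\psi=\lambda\psi$, where $\lambda$ is a smooth real function, and put $\Phi_j=\nabla_j\psi+\frac\lambda ne_j\psi$. Then $\int_MQ_i=0$ for $i=0,1,2,3$.*

For constant $\lambda$ these are the Weitzenböck identities of [FK1, FK2, K2], rewritten in terms of the twistor derivative $\Phi$. Our gain comes from keeping the quadratic terms in $\Phi$, where those papers expand the square of a modified twistor operator.

*Proof.* Put $\Psi_j=\nabla_j\psi=\Phi_j-\frac\lambda ne_j\psi$. We repeatedly use $\langle V\cdot\psi,\psi\rangle=0$ for vectors $V$. It gives
$$\tfrac12\nabla_j|\psi|^2=\langle\Phi_j,\psi\rangle,\qquad \langle D^2\psi,\psi\rangle=\lambda^2|\psi|^2.\tag{13}$$
Also $|\Psi|^2=|\Phi|^2+\frac{\lambda^2}n|\psi|^2$. From $D^2=\nabla^*\nabla+S/4$ we get
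$$Q_0=\tfrac12\operatorname{div}\operatorname{grad}|\psi|^2,\qquad Q_1=\tfrac12\operatorname{div}(S\operatorname{grad}|\psi|^2).$$

For $Q_2$, let $\mathcal D$ be the twisted Dirac operator on $T^*M\otimes\Sigma$. By (9) and the Clifford relations,
$$(\mathcal D\Psi)_j=\lambda\Psi_j+(\nabla_j\lambda)\psi+\tfrac12\mathrm{Ric}(e_j)\psi,$$
$$(\mathcal D\hat E\psi)_j=N_j\psi-\lambda E(e_j)\psi-2E_{ij}\Psi_i .$$
Since $\mathcal D$ is formally self-adjoint,
$$\int_M\Big(2E_{ij}\langle\Psi_i,\Psi_j\rangle+2\lambda\langle\Psi,\hat E\psi\rangle-\langle\Psi_j,N_j\psi\rangle+\tfrac12|E|^2|\psi|^2\Big)=0 .$$
As $E$ is trace-free,
$$\langle\Psi,\hat E\psi\rangle=\langle\Phi,\hat E\psi\rangle,\qquad E_{ij}\langle\Psi_i,\Psi_j\rangle=\langle\mathcal E\Phi,\Phi\rangle-\tfrac{2\lambda}n\langle\Phi,\hat E\psi\rangle.\tag{14}$$
By (12), $\langle\Psi_j,N_j\psi\rangle=2\langle\Phi,(Y-b\hat S)\psi\rangle$. So the integrand is $2Q_2$.

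Finally, (9) and (10) give $B_{ij}C_{ij}=-H$. Using (9) and (11),
$$\nabla_i\langle B_{ij}\Psi_j,\psi\rangle=c\langle\Phi,Y\psi\rangle+\tfrac12\langle B_{ij}C_{ij}\psi,\psi\rangle+\langle\mathcal W\Phi,\Phi\rangle=-Q_3 .\qquad\square$$

## 4. Proofs of Theorems A and B and the Corollary

Normalize $\int|\psi|^2=1$. From $\int Q_0=0$ we get
$$\int|\Phi|^2=\int\rho|\psi|^2\le q.\tag{15}$$
In particular $q\ge0$. From $\int Q_0=\int Q_1=0$ we get
$$\int\langle\Phi,\hat S\psi\rangle=\int(S_1-S)(|\Phi|^2-\rho|\psi|^2)=\int(S-S_0)(\rho|\psi|^2-|\Phi|^2).$$
Since $\rho\le q$, the middle expression is at least $-\sigma q$ and the last is at most $\sigma q$. Hence
$$\Big|\int\langle\Phi,\hat S\psi\rangle\Big|\le\sigma q.\tag{16}$$

**Proof of (5).** Put $x=\big(\int|E|^2|\psi|^2\big)^{1/2}=\|\hat E\psi\|_{L^2}$. By $\int Q_2=0$, (15), (16) and the Cauchy–Schwarz inequality,
$$\tfrac14x^2\le(k+b\sigma)q+\sqrt q\,\big(\sqrt\vartheta+\tfrac{n-2}n|\lambda|x\big).$$
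The nonnegative solutions $x$ of this inequality form an interval containing $0$. So we may replace $x$ by $|E|_0\le x$.

**Proof of (6).** By (11), the form $Q_R:=Q_2+\frac1nQ_1$ equals
$$\mathrm{Ric}_{ij}\langle\Phi_i,\Phi_j\rangle+\tfrac14\langle\Phi,\hat S\psi\rangle+\big\langle\Phi,(\tfrac{n-2}n\lambda\hat E-X)\psi\big\rangle+\big(\tfrac14|\mathrm{Ric}|^2-\tfrac{n-1}{n^2}\lambda^2S\big)|\psi|^2 .$$
By (15), the integral of the first term is at least $\frac{n-1}n\kappa_0\lambda^2-\frac14\max(\kappa_0S)$. Now $\int Q_R=0$, (16) and Cauchy–Schwarz give (6).

**Proof of (7).** By $\int Q_3=0$ and (15), $\frac12\int\nu|\psi|^2\le wq+\sqrt{\eta q}$.

**The bounds on $k$ and $w$.** The inequality $k\le\ell$ follows from $-E\le\ell g$.

For $w$, take $\Phi\in\mathcal T$ and fix $j$, with no summation over $j$. Consider the map $(\chi_i)_{i\ne j}\mapsto\sum_{i\ne j}e_i\chi_i$. By (9), the family $(B_{ij}\Phi_j)_{i\ne j}$ lies in its kernel, and this family has norm at most $\sqrt{n-1}\,\mu|\Phi_j|$. The map sends $(\Phi_i)_{i\ne j}$ to $-e_j\Phi_j$. So the projection of $(\Phi_i)_{i\ne j}$ to the kernel has squared norm $|\Phi|^2-|\Phi_j|^2-\frac1{n-1}|\Phi_j|^2$. Summing over $j$ and using Cauchy–Schwarz,
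$$\langle\mathcal W\Phi,\Phi\rangle\le\sqrt{n-1}\,\mu\sum_j|\Phi_j|\Big(|\Phi|^2-\tfrac n{n-1}|\Phi_j|^2\Big)^{1/2}\le\sqrt{n(n-2)}\,\mu\,|\Phi|^2 .$$
This proves Theorem A. $\square$

**Proof of Theorem B.** The Cotton tensor cancels in the combination
$$Q_3-cQ_2=\tfrac12\langle\Omega\psi,\psi\rangle-\langle(\mathcal W+c\,\mathcal E)\Phi,\Phi\rangle-\tfrac{n-3}n\lambda\langle\Phi,\hat E\psi\rangle-bc\langle\Phi,\hat S\psi\rangle .$$
Multiply by $\pm1$, integrate, and apply (15) and (16). This gives (8). For $\lambda=0$ we have $q=-S_0/4$, which gives the vanishing statement. $\square$

An identity equivalent to this cancellation appears as an intermediate step in [FK1, Lemma 1.3]. There it is used only on the way to estimates for harmonic curvature.

**Proof of the Corollary.** We compare right-hand sides, using $q\le q'$, $k\le\ell$, $n(n-2)<(n-1)^2$ and $x_1+x_2\le\sqrt{2(x_1^2+x_2^2)}$. Note that $\delta R=0$ implies $\sigma=\vartheta=0$, and $\delta W=0$ implies $\eta=0$. We find:

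- The right sides of (5) and (6) are at most those of (1) and (2), respectively. They are strictly smaller if $\ell\lambda^2>0$.
- The right side of (7) is at most those of (3) and (4). It is strictly smaller if $\mu q>0$.

Suppose one of (1)–(4) gives a bound $\Lambda'>\Lambda_F$. Then its left side is positive, and it is an equality at $\lambda^2=\Lambda'$, where $q>0$ and $\lambda\ne0$. In cases (1) and (2) the metric is not Einstein, so $\ell>0$. In cases (3) and (4) we have $\mu>0$. The corresponding new inequality therefore fails at $\Lambda'$. Part 1 follows by continuity and monotonicity.

For part 2, if $q>0$ then (7) shows that (3) and (4) are strict. If $q=0$, then (7) forces $\nu_0=0$, and both sides of (3) and (4) vanish. $\square$

## 5. Proof of Theorem C

Put $Q=aQ_0+rQ_1+sQ_2+tQ_3$. Its restriction to $\psi=0$ is $\langle K\Phi,\Phi\rangle$. If $K>0$, then
$$4Q=\big|2K^{1/2}\Phi+K^{-1/2}J_\lambda\psi\big|^2+\langle Z_\lambda\psi,\psi\rangle .$$
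So $\lambda$ is excluded if and only if some such $Q$ is positive definite at every point. By Lemma 1, no eigenvalue is excluded.

Now suppose $\lambda$ is not excluded. The image of the unit sphere bundle of $\Sigma\oplus\mathcal T$ under $(Q_0,\dots,Q_3)$ is a compact subset of $\mathbb R^4$. No linear functional is positive on it, so its convex hull contains $0$. Hence there are finitely many pairs $(\psi^m,\Phi^m)$, not all zero and possibly over different points, with
$$\sum_mQ_i(\psi^m,\Phi^m)=0\qquad(i=0,1,2,3).$$
The equation for $Q_0$ shows that some $\psi^m\ne0$. Normalize $\sum_m|\psi^m|^2=1$ and write $\int$ for $\sum_m$.

Section 4 used only $\int Q_i=0$, pointwise algebra and Cauchy–Schwarz. It therefore applies unchanged, and $\lambda$ satisfies $q\ge0$ and (1)–(8).

For the remaining estimates, define $\Psi_j=\Phi_j-\frac\lambda ne_j\psi$. Then $\int|\Psi|^2=\int(\lambda^2-\frac S4)|\psi|^2\le q'$. By (14),
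$$Q_R=\mathrm{Ric}_{ij}\langle\Psi_i,\Psi_j\rangle+\tfrac14\langle\Phi,\hat S\psi\rangle+\langle\Phi,(\lambda\hat E-X)\psi\rangle+\big(\tfrac14|\mathrm{Ric}|^2-\tfrac1n\lambda^2S\big)|\psi|^2 .$$
Hence
$$R_*\le\ell\lambda^2+\tfrac\sigma4q+\sqrt q\,\max\|X-\lambda\hat E\| .$$
Theorem 4.1 of [K1] is this inequality with $\sigma q$ replaced by $\sigma q'$ and the norm replaced by an upper bound for it.

Next put $(\mathcal C\Psi)_i=C_{ij}\Psi_j$. This operator is self-adjoint and $|\langle\mathcal C\Psi,\Psi\rangle|\le\zeta\sum_{i\ne j}|\Psi_i||\Psi_j|$, so $\|\mathcal C\|\le(n-1)\zeta$. By (9) and (10),
$$\pi\mathcal C\Psi=\Big(\mathcal W-\tfrac1{n-2}\mathcal E-\tfrac S{2n(n-1)}\Big)\Phi-\tfrac\lambda{2n}\hat E\psi .$$
With $G=H+\frac{|E|^2}{2(n-2)}+\frac{S^2}{4n(n-1)}$, the form $Q_C:=2Q_3+\frac2{n-2}Q_2+\frac1{n(n-1)}Q_1$ therefore equals
$$-2\langle\mathcal C\Psi,\Phi\rangle+\big\langle\Phi,(\tfrac\lambda n\hat E-2X)\psi\big\rangle+\big\langle(G-\tfrac{\lambda^2S}{n^2})\psi,\psi\big\rangle .$$
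Write $\min$ for the least eigenvalue over $M$. The identities $\int Q_C=0$ and $\int(Q_C-\frac1nQ_R)=0$ give, respectively,
$$\min G-\tfrac{S_1\lambda^2}{n^2}\le2\sqrt q\,\Big((n-1)\zeta\sqrt{q'}+\tfrac{|\lambda||E|_1}{2n}+\sqrt\vartheta\Big),$$
$$\min\Big(G-\tfrac{|\mathrm{Ric}|^2}{4n}\Big)-\tfrac1n\max\Big(\kappa_1\big(\lambda^2-\tfrac S4\big)\Big)-\tfrac{\sigma q'}{4n}\le2\sqrt q\,\Big((n-1)\zeta\sqrt{q'}+\tfrac{2n-1}{2n}\sqrt\vartheta\Big).$$
Here $G-\frac{|\mathrm{Ric}|^2}{4n}=H+\frac{(n+2)|E|^2}{4n(n-2)}+\frac{S^2}{4n^2(n-1)}$.

Bound each minimum below by the sum of the minima of its three terms. Then multiply by $t\ge0$ and use
$$2t\sqrt q\sum_{i=1}^px_i\le q+pt^2\sum_{i=1}^px_i^2 .$$
The results are exactly the inequalities $\lambda^2\alpha(t)\ge\frac n{4(n-1)}\beta(t)$ of Theorems 5.2 and 5.1 of [K2], respectively. If $\delta R=0$, the summand containing $\vartheta$ is absent, which gives parts (ii) of those theorems. $\square$

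## 6. Proof of Theorem D

We use Hijazi's conformal change [H]. The metric $\bar g$ has scalar curvature $ye^{-2u}$. If $D_g\psi=\lambda\psi$, then $\bar\psi=e^{-(n-1)u/2}\psi$ satisfies $D_{\bar g}\bar\psi=\lambda e^{-u}\bar\psi$.

Apply Lemma 1 to $\bar g$ and the function $\lambda e^{-u}$. Then $\rho=e^{-2u}\bar q$, and $\int Q_0=0$ gives $\bar q\ge0$. Since $u\ge0$, we have $\rho\le\bar q$ and $|\lambda e^{-u}|\le|\lambda|$. The proofs of (15), (16), (5), (7) and (8) need only these bounds. This proves the first assertion.

For the second, rescale the volume measure of $\bar g$ to total mass one, and normalize $v=|\bar\psi|$ so that $\int v^2=1$. The function $v$ is Lipschitz, and $|dv|\le|\Phi|$ almost everywhere by (13). Let $m=\int v\in[0,1]$. The Poincaré inequality gives $1-m^2\le\bar q/\gamma$. Hence $\|v-1\|_{L^2}^2=2(1-m)\le2\bar q/\gamma$, and
$$\Big(\int Fv^2\Big)^{1/2}\ge\sqrt{\operatorname{av}F}-\sqrt{2F_1\bar q/\gamma}.$$
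If $\bar q\le\gamma\operatorname{av}F/(8F_1)$, it follows that $\int Fv^2\ge\frac14\operatorname{av}F$. In the proofs of (5) and (7), $F_0$ served only as a lower bound for $\int Fv^2$, so it may be replaced by $\frac14\operatorname{av}F$. $\square$

## 7. Proof of Theorem E

In all the examples the curvature operator is diagonal in a basis $e_i\wedge e_j$. Thus $B_{ij}=-\frac12w_{ij}e_ie_j$ (no summation), where $(w_{ij})$ is symmetric and $w_{ii}=0$.

Write $\Phi_j=e_j\phi_j$ (no summation). Then $\mathcal T$ is the subspace $\sum_j\phi_j=0$. On it, $\mathcal W$ acts by the matrix $\frac12(w_{ij})$, and $\mathcal E$ acts by the diagonal matrix $E$ followed by orthogonal projection. Also $H=\frac14\sum_{i,j}w_{ij}^2$ is a scalar.

Recall that $\lambda_1^2$ is additive on Riemannian products, and equals $p^2h/4$ on a $p$-sphere of curvature $h$.

### Part 1

Let the spheres have dimensions $p,m$ and curvatures $h_1,h_2$. Put
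$$\beta=\frac{(p-1)(m-1)(h_1+h_2)}{(n-1)(n-2)} .$$
For $i\ne j$, the entry $w_{ij}$ equals $\frac{m\beta}{p-1}$ within the first factor, $\frac{p\beta}{m-1}$ within the second, and $-\beta$ for mixed pairs. So $\mathcal W$ has eigenvalues $\frac{n\beta}2$, $-\frac{m\beta}{2(p-1)}$ and $-\frac{p\beta}{2(m-1)}$. Hence
$$w=\tfrac12n\beta,\qquad \nu_0=\tfrac14pm\beta(h_1+h_2),\qquad\eta=0 .$$
From $\lambda_1^2=\frac14(p^2h_1+m^2h_2)$ and $S=p(p-1)h_1+m(m-1)h_2$ we get $q=\frac{pm}{4n}(h_1+h_2)$. Thus $\frac12\nu_0=wq$. If $E=0$, then (8) with $\omega=\nu_0$ coincides with (7).

On the Einstein product $S^2\times S^2$ this gives $\nu_0=S^2/24$. The remark in [FK2, §3] that their estimate already yields $\lambda^2\ge S/2$ on Kähler–Einstein surfaces uses the value $S^2/6$, which does not match the definition of $H$.

### Part 2

For the unit sphere factor, $W=0$ and $E=\frac{n-2}n\operatorname{diag}(1,\dots,1,1-n)$. The eigenvalues of $\mathcal E$ are $\frac{n-2}n$ and $-\frac{(n-2)^2}n$. Thus $\sigma=\vartheta=0$ and
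$$k=\frac{(n-2)^2}n,\qquad|E|^2=\frac{(n-2)^2(n-1)}n,\qquad|\lambda_1|=\frac{n-1}2,\qquad q=\frac{n-1}{4n}.$$
Both sides of (5) equal $\frac{(n-2)^2(n-1)}{4n}$. With $\omega=\frac c2|E|^2$, inequality (8) is $c$ times (5).

### Milnor frames

Parts 3 and 4 use the following formulas [M]. Suppose an orthonormal frame in dimension three satisfies $[e_2,e_3]=(m_2+m_3)e_1$ and its cyclic permutations, with constants $m_i$. Then
$$\nabla_1e_1=0,\qquad\nabla_1e_2=m_1e_3,\qquad\nabla_1e_3=-m_1e_2,\qquad\mathrm{Ric}(e_1)=2m_2m_3e_1 .$$
In the associated trivialization of $\Sigma$ we have $\nabla_1\psi=\partial_{e_1}\psi+\frac{m_1}2e_2e_3\psi$. All cyclic permutations of these formulas hold as well.

### Part 3

View $S^3$ as the unit quaternions. Let $e_1,e_2,e_3$ be the left-invariant fields generated by $\mathbf i/\varepsilon,\mathbf j,\mathbf k$. Then $(m_1,m_2,m_3)=(\frac2\varepsilon-\varepsilon,\varepsilon,\varepsilon)$, and
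$$S=8-2\varepsilon^2,\qquad E=\tau\operatorname{diag}(2,-1,-1),\qquad\tau=\tfrac43(\varepsilon^2-1).$$

Let $e_1,e_2,e_3$ act on $\Sigma=\mathbb H$ by left multiplication by $-\mathbf i,-\mathbf j,-\mathbf k$, so that $e_1e_2e_3=1$. The spinor $\psi(x)=x^{-1}$ satisfies
$$\nabla_1\psi=\tfrac\varepsilon2e_1\psi,\qquad\nabla_j\psi=(1-\tfrac\varepsilon2)e_j\psi\quad(j=2,3).$$
So $\lambda_*=\frac\varepsilon2-2$ is an eigenvalue of $D$.

From $\nabla_2e_1=-\varepsilon e_3$ and $\nabla_3e_1=\varepsilon e_2$ we get $N_j=3\varepsilon E(e_j)$. By (12), $Y=\frac{3\varepsilon}2\hat E$. The eigenvalues of $\mathcal E$ are $\pm\tau$, and $\mathcal E\hat E=\tau\hat E$. Choose
$$a=1,\qquad r=t=0,\qquad s=\frac3{4(\varepsilon+1)(\varepsilon+2)} .$$
Then $s\tau=\frac{\varepsilon-1}{\varepsilon+2}\in(-1,1)$, so $K>0$. Also $J_\lambda=s(\frac\lambda3-\frac{3\varepsilon}2)\hat E$, and
$$Z_\lambda=8-2\varepsilon^2-\frac83\lambda^2+\frac{(\varepsilon-1)^2}{\varepsilon+2}\left(8(\varepsilon+1)-\frac{(2\lambda-9\varepsilon)^2}{6(2\varepsilon+1)}\right).$$
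At $\lambda=\lambda_*$ the first three terms sum to $-\frac83(\varepsilon-1)^2$ and the last equals $\frac83(\varepsilon-1)^2$. So $Z_{\lambda_*}=0$.

Let $\varepsilon\le4$, so that $\lambda_*\le0$. If $|\lambda|<|\lambda_*|$, then $|2\lambda-9\varepsilon|<|2\lambda_*-9\varepsilon|$, and hence $Z_\lambda>0$. Therefore $\lambda_*^2\le\Lambda(g_\varepsilon)\le\lambda_1^2\le\lambda_*^2$.

In particular, Theorem C rules out harmonic spinors for all $\varepsilon<4$, which is optimal. The criterion [K1, (25)], with $\vartheta=\frac{27}2\varepsilon^2\tau^2$, reaches only $\varepsilon<\sqrt6$.

### Part 4

Choose $\delta\to0$ in $(0,1)$ such that $\sqrt{1-\delta^4}$ is rational, and put $\xi=\sqrt{1-\delta^4}/\delta$. On $\mathbb R^3$ declare the following frame orthonormal:
$$\begin{aligned}
e_1&=\partial_1,\\
e_2&=\sqrt{\delta^{-1}-\delta}\,\big(\cos(\xi x_1)\,\partial_2+\sin(\xi x_1)\,\partial_3\big),\\
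e_3&=\sqrt{\delta^{-1}+\delta}\,\big(-\sin(\xi x_1)\,\partial_2+\cos(\xi x_1)\,\partial_3\big).
\end{aligned}$$
Then $(m_1,m_2,m_3)=(\delta^{-1},-\delta,\delta)$. Take the product with flat $\mathbb R^{n-3}$. Its Ricci tensor is $\operatorname{diag}(-2\delta^2,2,-2,0,\dots,0)$. Since the Ricci tensor determines the curvature in dimension three, the curvature is uniformly bounded. Also $S=-2\delta^2\to0$ and $|E|^2\to8$.

For a constant spinor $\psi_0\ne0$ put $\psi=\exp(-\frac{x_1}{2\delta}e_2e_3)\psi_0$. Then $\nabla_1\psi=0$, and
$$D\psi=\tfrac12(m_2+m_3)e_1e_2e_3\psi=0 .$$
Since $\xi\delta$ is rational, the frame and $\psi$ have a common period in $x_1$. They descend to $T^n$, with the spin structure defined by the frame.

Here $\Omega$ is a constant scalar. Theorem B with $\lambda=0$ and $q=\delta^2/2$ shows that $\Omega\to0$. Consequently $\alpha H+\beta|E|^2\to8(\beta+\alpha c/2)\ne0$. $\square$

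## References

Statement and equation numbers refer to the arXiv versions.

- [Ed] M. Eddaoudi, *Critical metrics for the Dirac–Yamabe eigenvalue ratio and Einstein–Dirac equations*, arXiv:2610.33825.
- [F] Th. Friedrich, *Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkrümmung*, Math. Nachr. 97 (1980), 117–146.
- [FKi] Th. Friedrich, E. C. Kim, *Eigenvalues estimates for the Dirac operator in terms of Codazzi tensors*, Bull. Korean Math. Soc. 45 (2008), 365–373.
- [FK1] Th. Friedrich, K.-D. Kirchberg, *Eigenvalue estimates of the Dirac operator depending on the Ricci tensor*, arXiv:math/0104121.
- [FK2] Th. Friedrich, K.-D. Kirchberg, *Eigenvalue estimates for the Dirac operator depending on the Weyl tensor*, arXiv:math/0105055.
- [H] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986), 151–162.
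- [Hi] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.
- [Ki] E. C. Kim, *Dirac eigenvalues estimates in terms of symmetric tensors*, arXiv:0909.1417.
- [K1] K.-D. Kirchberg, *A relation between the Ricci tensor and the spectrum of the Dirac operator*, arXiv:math/0201279.
- [K2] K.-D. Kirchberg, *Curvature dependent lower bounds for the first eigenvalue of the Dirac operator*, arXiv:math/0310307.
- [M] J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. 21 (1976), 293–329.
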